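\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\cT{\mathcal{T}}
\def\cM{\mathcal{M}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\bx{\mathbf{x}}
\def\R{\mathbb{R}}

\begin{document}

\title{On the instability of MUSCL finite volume schemes for linear advection on nearly regular unstructured meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cell-centered MUSCL schemes with a least-squares gradient are among the most common discretizations of convection on unstructured meshes. Their linear stability has been studied mainly by computing spectra. These computations suggest that unstable modes disappear on good planar meshes, or once the stencil is large enough, but a proof has been missing. We show that neither condition suffices. For every stencil radius, and for both the upwind and the Lax--Friedrichs flux, there are meshes arbitrarily close to the equilateral or the square mesh on which the $L^2$ amplification exceeds every power of $1/h$ and the scheme diverges for smooth data. This follows from a necessary condition for the stability of $k$-exact finite volume schemes of any odd degree $k$. For the upwind flux and every stencil radius, we also construct nearly equilateral periodic triangulations on which the scheme has an eigenvalue with positive real part.
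\end{abstract}

\section{Introduction}

Second order finite volume methods are a standard tool for convection-dominated problems in complicated geometries. The basic test of their stability is the advection equation
\begin{equation}\label{adv}
\partial_t u+a\cdot\nabla u=0,\qquad \bx=(x,y)\in\R^2,
\end{equation}
where we choose coordinates so that $a=(1,0)$. The MUSCL scheme \cite{vL79,BJ89} evolves one average per cell. It estimates a gradient from the neighboring averages, usually by least squares, and computes the fluxes from the resulting piecewise linear function. Without a limiter, this gives a linear system $U'=A_hU$ on a mesh of size $h$. One would like to have
\begin{equation}\label{stab}
\sup_{0\le t\le T}\|e^{tA_h}\|_{L^2\to L^2}\le C,
\end{equation}
with $C$ depending only on $T$ and on the quality of the mesh. A related requirement is that $A_h$ have no eigenvalue with positive real part.

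For the first order upwind scheme, \eqref{stab} holds on every mesh, see for instance \cite{Despres04}. The convergence theorems for higher order schemes in \cite{CCL94,KNR95} restrict the slopes and do not apply to the linear scheme. The question for the linear scheme was taken up by Haider, Croisille and Courbet \cite{HCC09}. They related unstable modes to a local property of the reconstruction and computed many spectra. In their tests the least-squares gradient was stable in the plane, and the unstable modes found in three dimensions were removed by enlarging the stencil. A general theorem was left open. Zangeneh and Ollivier-Gooch \cite{ZO17,ZO19} removed unstable modes numerically, by moving vertices or by modifying the reconstruction. In one dimension, Bakhvalov and Surnachev \cite{BS25} proved stability of high order schemes on small periodic perturbations of a uniform mesh.

It is therefore natural to expect \eqref{stab} if the stencil is wide enough, or at least if the mesh is also close enough to a regular one. We prove that {\it this is false}. Fix any stencil radius, use the unweighted least-squares gradient, and take the upwind or the Lax--Friedrichs flux. Our main result gives triangulations, with all cells as close to equilateral as we wish, and a smooth solution $u$ of \eqref{adv} such that
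\begin{equation}\label{div}
\limsup_{h\to0}\ \sup_{0\le t\le T}\|U_h(t)-u(t)\|_{L^2}=\infty .
\end{equation}
The same holds for nearly square quadrilaterals, and for most distance-weighted gradients with the upwind flux (Theorem~\ref{thm_muscl}). The eigenvalue question also has a negative answer: for the upwind flux and every stencil radius, there is a nearly equilateral periodic triangulation with a mode that grows like $e^{ct/h}$ (Theorem~\ref{thm_eig}).

The proof of \eqref{div} rests on a parametric resonance. On a regular mesh, the leading error for waves that vary across the flow is a dispersion term $b\,\partial_y^3u$. On a slowly modulated mesh, conservation and exactness for linear functions force this term to take the form $\partial_y(b(y)\partial_y^2u)$. Together with a small cross flow, this operator has a positive eigenvalue. The numerical dissipation is of higher order and cannot remove it for long waves. The argument applies to $k$-exact schemes \cite{BF90} of any odd degree. Its ingredients are classical: two-scale expansions \cite{BLP78}, correctors for finite volume schemes \cite{BGP05}, and resonance in periodic systems \cite{YS75}. For the effect of variable coefficients on equations of Airy type, see \cite{CG90}. We know of no earlier proof of instability for these schemes on nearly regular meshes or for arbitrarily wide stencils.

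Two neighboring classes of schemes behave differently. Dissipative difference schemes are stable on the image of a uniform grid under a fixed smooth map \cite{Kreiss64}, whereas our maps oscillate on a scale that shrinks with $h$. Vertex-centered schemes with central fluxes satisfy an energy identity on unstructured meshes \cite{NFAE03}, but they do not reconstruct from cell averages.

Section~\ref{sec:scheme} describes the meshes and the schemes. In Section~\ref{sec:main} we prove the general instability theorem and apply it to MUSCL. Section~\ref{sec:eig} contains the construction of growing eigenmodes, and Section~\ref{sec:con} some closing remarks. A lattice sum is evaluated in the appendix.

\section{Finite volume schemes for (\ref{adv})}
\label{sec:scheme}

A mesh is an edge-to-edge partition of $\R^2$ into convex polygons with angles less than $\pi$. We fix a reference mesh $\cT$ which is periodic under a lattice $\Lambda$, and write $|\Lambda|$ for the area of a period. For small $\gamma>0$, let $\cM_\gamma(\cT)$ be the set of meshes obtained by moving the vertices of $\cT$ so that every edge vector changes by at most $\gamma$.

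The centroid of a cell $K$ is $\bx_K=(x_K,y_K)$. Grid functions carry the norm $\|U\|^2=\sum_K|K||U_K|^2$, and $\Pi u$ denotes the cell averages of $u$. For an edge $f$ oriented from $K$ to $L$, let $\bx_f$ be its midpoint and $\nu_f$ its normal of length $|f|$. We put
\begin{equation}
a_f=a\cdot\nu_f,\qquad \cF_f(u)=\frac{a_f}{|f|}\int_f u ,
\end{equation}
so that $\cF_f(u)$ is the exact flux. A linear finite volume scheme has the form
\begin{equation}\label{fv}
U_K'=(AU)_K:=-\frac1{|K|}\sum_{f\subset\partial K}F_f(U),
\end{equation}
where the edges are oriented outwards, and the linear form $F_f$ changes sign with the orientation.

For the MUSCL scheme, the stencil $S(K)$ is either $S_m(K)$, the set of cells reached from $K$ by crossing at most $m$ edges, or $S_v(K)$, the set of cells sharing a vertex with $K$. We exclude $K$ itself. The gradient $g_K$ minimizes
\begin{equation}\label{ls}
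\sum_{L\in S(K)}w_{KL}\big|U_L-U_K-g_K\cdot(\bx_L-\bx_K)\big|^2,\qquad w_{KL}=|\bx_L-\bx_K|^{-p},
\end{equation}
and $p=0$ is the unweighted case. With the traces $u_{K,f}=U_K+g_K\cdot(\bx_f-\bx_K)$, the flux is
\begin{equation}\label{flux}
F_f=\frac{a_f}2(u_{K,f}+u_{L,f})-\frac{d_f}2(u_{L,f}-u_{K,f}).
\end{equation}
Here $d_f=|a_f|$ for the upwind flux, and $d_f=c|f|$ with a constant $c>0$ for the Lax--Friedrichs flux.

The general theorem uses the following two properties of a scheme, assumed on $\cM_\gamma(\cT)$ for some $\gamma>0$.

{\bf (A1)} $F_f$ has a finite stencil, determined by the connectivity. Its coefficients are smooth real functions of finitely many differences of nearby vertices. Edges which are translates under $\Lambda$ in $\cT$ use the same stencil and the same functions.

{\bf (A2)} The scheme is $k$-exact: $F_f(\Pi u)=\cF_f(u)$ for all polynomials $u$ of degree at most $k$.

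MUSCL satisfies both with $k=1$, provided that, for the upwind flux, no edge of $\cT$ is horizontal. When a mesh is scaled by a factor $h$, the coefficients of $F_f$ are multiplied by $h$, so $A$ becomes $A_h=A/h$.

\section{Instability of the schemes of odd degree}
\label{sec:main}

Throughout this section $k$ is odd and (A1), (A2) hold. We first define the coefficient of the leading dispersion across the flow. We then modulate the mesh so that the resulting long wave equation has a growing mode, and lift this mode to an approximate eigenfunction of the scheme. This gives the general theorem. It remains to compute the coefficient for MUSCL, which is done in Section~\ref{subsec:muscl}.

\subsection{The dispersion coefficient}

We need one more assumption. It is automatic if there is one cell per period.

{\bf (A3)} On $\cT$, the only $\Lambda$-periodic solutions of $AU=0$ are the constants.

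Let $K_1,\dots,K_J$ be the cells of a period. We identify periodic grid functions with vectors in $\R^J$ and put $\R^J_0=\{Z:\sum_iZ_i=0\}$. By conservation and (A3), $A$ maps $\R^J_0$ bijectively onto $\{Z:\sum_i|K_i|Z_i=0\}$.

Let $q=y^{k+1}/(k+1)!$, a steady solution of \eqref{adv}. A translation changes $q$ by a polynomial of degree at most $k$, so the flux errors $F_f(\Pi q)-\cF_f(q)$ are periodic. The exact fluxes sum to zero around each cell. Hence $A\Pi q$ is periodic with mean zero, and there is a unique $\chi\in\R_0^J$ with $A(\Pi q+\chi)=0$. We define
\begin{equation}\label{b}
G_f=F_f(\Pi q+\chi)-\cF_f(q),\qquad b=-\frac1{|\Lambda|}\sum_f(y_L-y_K)G_f ,
\end{equation}
where $f$ runs over the edges of one period and is oriented from $K$ to $L$. Note that the $G_f$ also sum to zero around each cell.

Let $\cT_s$ be the image of $\cT$ under $(x,y)\mapsto(x,sy)$. For $s$ near $1$ it satisfies (A3). The corresponding quantities $A^s$, $F_f^s$, $\chi^s$, $G_f^s$ and $b(s)$ are smooth in $s$.

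\subsection{Modulated meshes and the long wave equation}

In this subsection and the next, we suppose that
\begin{equation}\label{nondeg}
b_0:=b(1)\neq0,\qquad b_1:=b'(1)\neq0 .
\end{equation}
Put $\alpha=(-1)^{(k+1)/2}b_0$ and $\psi(\theta)=\theta+\eps\sin2\theta$. Let $\cT^\delta$ be the mesh obtained by applying
\begin{equation}\label{map}
\Phi(X,Y)=\big(X,\ \delta^{-1}\psi(\delta Y)-\alpha\delta^{k+1}X\big)
\end{equation}
to the vertices of $\cT$. Since $\nabla\Phi=I+O(\eps+\delta)$, this mesh lies in any given $\cM_\gamma(\cT)$ when $\eps$ and $\delta$ are small. We look for waves depending on the phase
\begin{equation}
z=\delta y+\alpha\delta^{k+2}x,\qquad\text{for which}\quad z\circ\Phi=\psi(\delta Y),\quad a\cdot\nabla z=\alpha\delta^{k+2}.
\end{equation}
They will be governed by the operator
\begin{equation}\label{L}
\cL v=\big(\beta(z)v^{(k+1)}-\alpha v\big)',\qquad \beta(\psi(\theta))=b(\psi'(\theta)).
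\end{equation}
The coefficient $\beta$ is $\pi$-periodic, and it does not vanish for small $\eps$. We let $\cL$ act on antiperiodic functions, $v(z+\pi)=-v(z)$.

\begin{lemma}\label{lem_res}
For all sufficiently small $\eps>0$, the operator $\cL$ has an algebraically simple eigenvalue $\lambda_0>0$, with a smooth real eigenfunction $v_0$.
\end{lemma}

\begin{proof}
We have $\beta=b_0+2\eps b_1\cos2z+O(\eps^2)$ in $C^1$. Thus $\cL=\cL_0+\eps\cL_1+O(\eps^2)$ as operators from $H^{k+2}$ to $L^2$, where
\begin{equation}
\cL_0e^{inz}=i\alpha n(n^{k+1}-1)e^{inz}\quad(n\text{ odd}),\qquad
\cL_1v=2b_1\big(\cos2z\;v^{(k+1)}\big)' .
\end{equation}
The operator $\cL_0$ is skew-adjoint with compact resolvent. Because $k+1$ is even, its kernel is spanned by $\cos z$ and $\sin z$. Let $Q$ be the orthogonal projection onto this kernel. Then
\begin{equation}
Q\cL_1\cos z=(-1)^{(k-1)/2}b_1\sin z,\qquad Q\cL_1\sin z=(-1)^{(k-1)/2}b_1\cos z .
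\end{equation}
By the perturbation theory of an isolated semisimple eigenvalue \cite{Kato}, the spectrum of $\cL$ near $0$ is, with multiplicities, that of a $2\times2$ matrix $\eps Q\cL_1Q+O(\eps^2)$. It therefore consists of two simple eigenvalues $\pm\eps b_1+O(\eps^2)$. They are real, since the spectrum is invariant under conjugation. The eigenfunctions are smooth because $\beta\ne0$.
\end{proof}

\subsection{Approximate eigenfunctions}

We fix $\eps$ as in Lemma~\ref{lem_res} and let $\delta\to0$. Constants below do not depend on $\delta$.

\begin{lemma}\label{lem_quasi}
For every $N$ and all sufficiently small $\delta$, there are a real number $\lambda=\lambda_0+O(\delta)$ and a grid function $U$ on $\cT^\delta$ such that
\begin{equation}\label{quasi}
\|U\|=1,\qquad \|(A-\delta^{k+2}\lambda)U\|\le C_N\delta^N .
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: the ansatz.} Label the cells by $(i,\ell)$, with $1\le i\le J$ and $\ell\in\Lambda$. Label the edges by $(f,\ell)$, where $f$ runs over one period and $(f,\ell)$ is oriented from the cell $(i_f,\ell)$ to the cell $(j_f,\ell+\ell_f)$. Let $\sigma_f$ be the vertical component of $\ell_f\in\Lambda$, and let $\theta$ be $\delta$ times the vertical component of $\ell$.

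The position of the vertex $\Phi(\ell+(X,Y))$ relative to $\Phi(\ell)$ is
\begin{equation}\label{local}
\Big(X,\ \frac{\psi(\theta+\delta Y)-\psi(\theta)}{\delta}-\alpha\delta^{k+1}X\Big).
\end{equation}
This is $\pi$-periodic in $\theta$ and smooth in $(\theta,\delta)$, including at $\delta=0$. There it gives the vertices of $\cT_s$ with $s=\psi'(\theta)$. By (A1), the areas and the flux coefficients are smooth in $(\theta,\delta)$ as well. We treat $\theta$ as a continuous variable; for every $\theta$, \eqref{local} describes a mesh on which (A2) holds.

Let $v$ and $W$ be smooth antiperiodic functions with values in $\R$ and $\R_0^J$, and set
\begin{equation}
U_{i,\ell}=U_i(\theta):=\big(\Pi v(z)\big)_{i,\ell}+\delta^{k+1}W_i(\theta).
\end{equation}
On the edge $(f,\ell)$, define the scaled flux error
\begin{equation}
\Gamma_f(\theta)=\delta^{-k-1}\big(F_f(U)-\cF_f(v(z))\big).
\end{equation}
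Expand $v$ about $\psi(\theta)$. Its Taylor polynomial of degree $k$ is a polynomial in $(x,y)$, so by (A2) it does not contribute to $\Gamma_f$. In coordinates relative to $\Phi(\ell)$, the remainder is $\delta^{k+1}$ times a smooth function which equals $v^{(k+1)}(\psi(\theta))\,q$ at $\delta=0$. Hence $\Gamma_f$ is smooth up to $\delta=0$, and
\begin{equation}\label{Gamma0}
\Gamma_f\big|_{\delta=0}=v^{(k+1)}G_f^s+F_f^s(Z),\qquad Z:=W-v^{(k+1)}\chi^s\in\R_0^J .
\end{equation}
Here and below, $v$ and its derivatives are evaluated at $\psi(\theta)$, and $s=\psi'(\theta)$.

{\it Step 2: the residual.} The exact fluxes out of a cell $K$ sum to $\alpha\delta^{k+2}|K|(\Pi v')_K$. So for $K=(i,\ell)$ we have $|K|\big((\delta^{k+2}\lambda-A)U\big)_K=\delta^{k+1}R_i(\theta)$, where
\begin{equation}
R_i=\delta|K|\big(\lambda U+\alpha\Pi v'\big)_K+\sum_{i_f=i}\Gamma_f(\theta)-\sum_{j_f=i}\Gamma_f(\theta-\delta\sigma_f).
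\end{equation}
The sum of the $R_i$ vanishes at $\delta=0$, so $R_*=\delta^{-1}\sum_iR_i$ is smooth too. Its value at $\delta=0$ is
\begin{equation}
s|\Lambda|(\lambda v+\alpha v')+\partial_\theta\sum_f\sigma_f\Gamma_f\big|_{\delta=0}.
\end{equation}
On $\cT_s$, the factor $y_L-y_K$ in \eqref{b} equals $s\sigma_f+y_{K_{j_f}}-y_{K_{i_f}}$. The last two terms do not contribute, because the $G_f^s$ sum to zero around each cell. A period of $\cT_s$ has area $s|\Lambda|$, so $\sum_f\sigma_fG_f^s=-|\Lambda|b(s)$. Using \eqref{Gamma0} and $\partial_\theta=s\partial_z$, we find at $\delta=0$
\begin{equation}\label{R0}
R_i=-s|K_i|(A^sZ)_i,\qquad
R_*=s|\Lambda|(\lambda v-\cL v)+\partial_\theta\sum_f\sigma_fF_f^s(Z).
\end{equation}

{\it Step 3: corrections of all orders.} We show by induction on $n\ge1$ that there are $v,W,\lambda$, polynomial in $\delta$, for which
\begin{equation}\label{ind}
(R_1,\dots,R_{J-1},R_*)=O(\delta^n).
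\end{equation}
For $n=1$, take $v=v_0$, $Z=0$ and $\lambda=\lambda_0$ in \eqref{R0}.

Suppose that the left side of \eqref{ind} is $\delta^n(r_1,\dots,r_{J-1},r_*)+O(\delta^{n+1})$. The functions $r_i,r_*$ are smooth, real and antiperiodic. Add $\delta^n(v_n,W_n,\lambda_n)$ to $(v,W,\lambda)$, and write $Z_n=W_n-v_n^{(k+1)}\chi^s$. The residuals are linear in $(v,W)$ and affine in $\lambda$. By \eqref{R0}, the terms of order $\delta^n$ cancel if
\begin{equation}\begin{split}
s|K_i|(A^sZ_n)_i&=r_i,\qquad 1\le i<J,\\
(\lambda_0-\cL)v_n+\lambda_nv_0&=-\frac1{s|\Lambda|}\Big(r_*+\partial_\theta\sum_f\sigma_fF_f^s(Z_n)\Big).
\end{split}\end{equation}
The first line determines $Z_n(\theta)\in\R_0^J$, by (A3). The second line has a smooth real solution $(v_n,\lambda_n)$, since the range of $\lambda_0-\cL$ has codimension one and, by Lemma~\ref{lem_res}, does not contain $v_0$. This proves \eqref{ind} for all $n$.

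{\it Step 4: localization.} Take $n=N$. Then all the $R_i$ are $O(\delta^N)$, and so is $(A-\delta^{k+2}\lambda)U$, uniformly over the cells. Moreover $U=v_0(z)+O(\delta)$, so the mean square of $U$ over large discs is bounded below independently of $\delta$. Set $U$ to zero outside a disc of radius $\rho$. As the stencils are bounded, this adds a bounded residual on only $O(\rho)$ cells, while $\|U\|^2\ge c\rho^2$. Taking $\rho$ large and normalizing gives \eqref{quasi}.
\end{proof}

\subsection{Instability and divergence}

\begin{theorem}[Instability of schemes of odd degree]\label{thm_main}
Let $k$ be odd and assume (A1)--(A3). Suppose that $b(s)$ is not constant on any neighborhood of $s=1$. Then for every $\gamma>0$ and all small $h$ there are meshes in $h\cM_\gamma(\cT)$ on which
\begin{equation}\label{growth}
\lim_{h\to0}\ h^{r}\sup_{0\le t\le T}\|e^{tA_h}\|=\infty\qquad\text{for all }r\ge0\text{ and }T>0 .
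\end{equation}
\end{theorem}

\begin{proof}
There are values $s_0$ arbitrarily close to $1$ with $b(s_0)\ne0$ and $b'(s_0)\ne0$. Replacing $\cT$ by $\cT_{s_0}$, we may assume \eqref{nondeg}. Take the mesh $h\cT^\delta$ with $h=\delta^{k+4}$.

Let $U$ and $\lambda$ be given by Lemma~\ref{lem_quasi}, and put $\mu=\delta^{k+2}\lambda$ and $\tau=\delta^{-k-3}$. Duhamel's formula reads
\begin{equation}
U=e^{-\mu\tau}e^{\tau A}U-\int_0^\tau e^{-\mu t}e^{tA}(A-\mu)U\,\mathrm{d}t .
\end{equation}
With $M=\sup_{0\le t\le\tau}\|e^{tA}\|$, it follows that
\begin{equation}
1\le M\big(e^{-\lambda_0/(2\delta)}+C_N\delta^{N-k-2}\big).
\end{equation}
The mesh does not depend on $N$, so $M$ exceeds every power of $1/\delta$ as $\delta\to0$. Finally, $A_h=A/h$ and $h\tau=\delta\le T$ for small $h$.
\end{proof}

Growth faster than every power of $1/h$ cannot be compensated by smoothness of the data.

\begin{corollary}\label{cor_div}
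On the meshes of Theorem~\ref{thm_main}, for every $T>0$ and every sequence $h\to0$, there is $u_0\in\bigcap_rH^r(\R^2)$ such that $U_h(t)=e^{tA_h}\Pi u_0$ satisfies \eqref{div}.
\end{corollary}

\begin{proof}
We argue as in \cite{LR56}. Suppose that $U_h(t)$ is bounded, uniformly in $h$ and $t\le T$, for each such $u_0$. The uniform boundedness principle in the Fr\'echet space $\bigcap_rH^r$ gives $r$ and $C$ with $\|e^{tA_h}\Pi u_0\|\le C\|u_0\|_{H^r}$.

Each cell contains a disc of radius $ch$. Using bump functions on these discs, we can write any grid function as $U=\Pi u_0$ with $\|u_0\|_{H^r}\le Ch^{-r}\|U\|$. Then $\|e^{tA_h}\|\le Ch^{-r}$, which contradicts \eqref{growth}. Since the exact solution has constant $L^2$ norm, \eqref{div} follows.
\end{proof}

\begin{remark}
If the scheme commutes with vertical stretching, that is $F_f^s=sF_f$, then $b(s)=s^{k+2}b(1)$. This holds for unweighted least-squares reconstruction of any degree with the upwind flux. For odd $k$, such a scheme can thus be stable near $\cT$ only if its leading dispersion across the flow vanishes on $\cT$.
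\end{remark}

\subsection{Application to MUSCL}
\label{subsec:muscl}

On the equilateral mesh, view the offsets $\bx_L-\bx_K$ as complex numbers $\zeta_L$, rotated and scaled so that the three adjacent cells give the cube roots of unity. Put
\begin{equation}\label{kappa}
\kappa=\frac{\sum_{L\in S(K)}w_{KL}\zeta_L^3}{\sum_{L\in S(K)}w_{KL}|\zeta_L|^2}\in\R .
\end{equation}
Appendix~\ref{app} shows that $\kappa\neq0$ for every stencil if $p=0$. It is also nonzero for $S_1$ and $S_2$ with any $p$, for $S_v$ with $p\ne3$, and for each $S_m$ with all but finitely many $p$.

\begin{theorem}[Instability of MUSCL]\label{thm_muscl}
The conclusions of Theorem~\ref{thm_main} and Corollary~\ref{cor_div} hold for the scheme \eqref{fv}--\eqref{flux}, with any of the stencils $S_m$, $S_v$ and any orientation of $\cT$, in each of the following cases:
\begin{enumerate}
\item[(i)] $\cT$ is the square mesh, with any $p$ and either flux;
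\item[(ii)] $\cT$ is the equilateral mesh, with $p=0$ and either flux;
\item[(iii)] $\cT$ is the equilateral mesh, with $\kappa\ne0$ and the upwind flux.
\end{enumerate}
\end{theorem}

\begin{proof}
Small rotations of $\cT$ belong to $\cM_\gamma(\cT)$, so we may discard finitely many orientations. We assume that no edge, no diagonal of a square and no median of a triangle is horizontal, and that no offset in the stencil is vertical. Then (A1) and (A2) hold with $k=1$. We must check (A3) and show that $b(s)$ is not constant near $s=1$.

Work on $\cT_s$. For the data $\Pi q$, with $q=y^2/2$, let $e_f$ be the trace $u_{K,f}$ minus the mean of $q$ over $f$. This error does not depend on the choice of origin, because the trace is exact for affine functions. The point reflection about $\bx_f$ preserves the mesh and exchanges $K$ and $L$. Hence $u_{L,f}$ has the same error, and
\begin{equation}
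F_f(\Pi q)-\cF_f(q)=a_fe_f .
\end{equation}
We now put the origin at $\bx_K$.

{\it Squares.} There is one cell per period, so (A3) holds and $\chi=0$. Let the cell be spanned by a positively oriented pair of vectors with vertical components $\eta_1,\eta_2$. Let edge $i$ lead to the translate of $K$ by the $i$-th vector, so that $a_1=\eta_2$ and $a_2=-\eta_1$. By point symmetry $g_K=0$. Therefore
\begin{equation}
e_1=\frac{\eta_1^2+\eta_2^2}{24}-\Big(\frac{\eta_1^2}8+\frac{\eta_2^2}{24}\Big)=-\frac{\eta_1^2}{12},\qquad e_2=-\frac{\eta_2^2}{12},
\end{equation}
and
\begin{equation}\label{bsq}
b=\frac{\eta_1\eta_2(\eta_1^2-\eta_2^2)}{12|K|}.
\end{equation}
Thus $b(s)=s^3b(1)$ with $b(1)\ne0$, which proves (i).

{\it Triangles.} A period contains two cells of opposite orientation and the three edges of $K$. Let $\eta_1,\eta_2,\eta_3$ be the heights of the vertices of $K$ in counterclockwise order, let edge $f$ be opposite to vertex $f$, and put $\Sigma=\sum\eta_f^2$. With indices modulo $3$,
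\begin{equation}\label{ident}
\sum\eta_f=0,\qquad y_L-y_K=-\eta_f,\qquad a_f=\eta_{f+2}-\eta_{f+1},\qquad a_f^2=2\Sigma-3\eta_f^2 .
\end{equation}
Consequently
\begin{equation}\label{ident2}
\sum a_f=\sum a_f\eta_f=\sum a_f\eta_f^3=0,\qquad \sum a_f\eta_f^2=-a_1a_2a_3 .
\end{equation}
The mean of $q$ is $\Sigma/24$ over $K$, and $\eta_f^2/8+a_f^2/24=\Sigma/12$ over each edge. So $e_f=\rho_f-\Sigma/24$, where $\rho_f=g_K\cdot\bx_f$.

Consider next the grid function equal to $1$ on the translates of $K$ and to $-1$ on the other cells. Its traces on $f$ are opposite, say $c_f$ from $K$ and $-c_f$ from $L$, so its flux is $d_fc_f$. Hence (A3) holds if $\sum d_fc_f\ne0$. In that case $\chi$ is $-\sum a_f\rho_f/\sum d_fc_f$ times this function, and
\begin{equation}\label{btri}
b=\frac1{2|K|}\bigg(\sum\eta_fa_f\rho_f-\frac{\sum\eta_fd_fc_f}{\sum d_fc_f}\sum a_f\rho_f\bigg).
\end{equation}

Let $s=1$. The alternating function has zero gradient by threefold symmetry. So $c_f=1$ and (A3) holds. In the complex coordinate of \eqref{kappa}, write $y=\mathrm{Re}(\bar\vartheta\zeta)$. For $U=\Pi q$ we have $U_L-U_K=\frac12(\mathrm{Re}\,\bar\vartheta\zeta_L)^2$, and threefold symmetry gives
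\begin{equation}
g_K=\frac{2\sum w_{KL}\zeta_L(U_L-U_K)}{\sum w_{KL}|\zeta_L|^2}=\frac{\kappa}{4}\bar\vartheta^2 .
\end{equation}
The midpoint of $f$ is $\zeta_f/2$, where $\zeta_f^3=1$ and $\mathrm{Re}(\bar\vartheta\zeta_f)=-\eta_f$. Thus
\begin{equation}
\rho_f=\frac\kappa8\,\mathrm{Re}\big(\bar\vartheta^2\zeta_f^2\big)=\frac\kappa4\Big(\eta_f^2-\frac\Sigma3\Big).
\end{equation}
By \eqref{ident2}, formula \eqref{btri} reduces to
\begin{equation}\label{btri2}
b=\frac{\kappa\,a_1a_2a_3}{8|K|}\cdot\frac{\sum\eta_fd_f}{\sum d_f}.
\end{equation}
A least-squares fit with fixed weights commutes with affine maps. For $p=0$, formula \eqref{btri2} therefore holds for all $s$.

For the upwind flux, the last factor in \eqref{btri2} is the middle one of the heights $\eta_f$. It is nonzero because no median is horizontal. So $b(1)\ne0$ whenever $\kappa\ne0$, and $b(s)=s^3b(1)$ if $p=0$.

For the Lax--Friedrichs flux, the last factor vanishes at $s=1$. There $\partial_s|f|=a_f^2/|f|$, so its derivative is a positive multiple of $\sum\eta_fa_f^2=-9\eta_1\eta_2\eta_3\ne0$. Thus $b'(1)\neq0$ if $p=0$. This proves (ii).

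For (iii), apply affine invariance with the weights of $\cT_s$. It shows that $c_f$ and $s^{-2}\rho_f$ depend on $s$ only through these weights, and analytically so. The weights have the form $(X^2+s^2Y^2)^{-p/2}$ with $X\ne0$, and are positive, even and analytic for all $s\in\R$. The quantities $\eta_f,a_f,d_f,|K|$ are proportional to $s$. So \eqref{btri} gives $D(s)b(s)=s^3B(s)$ near $s=1$, where $B,D$ are even analytic functions on $\R$ and $D(1)\ne0$. If $b$ were constant near $1$, then $b(1)D$ would be both even and odd. This contradicts $b(1)\ne0$.
\end{proof}

\begin{remark}
Formula \eqref{bsq} uses only that the gradient is exact for affine functions and commutes with point reflections. On quadrilaterals, no other smooth, local, linear gradient with these properties can restore stability. Increasing the constant $c$ in the Lax--Friedrichs flux does not help either.
\end{remark}

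\section{Growing eigenmodes on layered triangulations}
\label{sec:eig}

Theorem~\ref{thm_muscl} does not by itself locate the spectrum. We now produce exact growing modes for the upwind flux, $p=0$ and any stencil $S_m$. The meshes consist of layers parallel to the flow. The mechanism resembles that of \cite{HN96}: unequal couplings in the two directions force the spectrum of a periodic band matrix off the real axis.

Take the vertices $(i+j/2,Y_j)$, $i,j\in\mathbb{Z}$, where the heights $H_j=Y_{j+1}-Y_j>0$ have period $P$. Layer $j$ consists of isosceles triangles, and $H_j\equiv\sqrt3/2$ gives the equilateral mesh. We call the triangles of layer $j$ that point up row $2j$, and those that point down row $2j+1$. Their centroids have heights
\begin{equation}
y_{2j}=Y_j+H_j/3,\qquad y_{2j+1}=Y_j+2H_j/3 .
\end{equation}
Crossing an edge changes the row by $\pm1$. For $K$ in row $n$, let $N_n^l$ be the number of cells of $S_m(K)$ in row $n+l$.

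Let $\mathsf{T}U$ denote the trace of each cell on its outflow edge. Suppose that $U$ is constant along rows. The mesh is symmetric about the vertical line through $\bx_K$, so $g_K$ is vertical. For a row $n$ in layer $j$ we get
\begin{equation}\label{t}
(\mathsf{T}U)_n=U_n+\sum_{|l|\le m}t_n^l(U_{n+l}-U_n),\qquad
t_n^l=\frac{(-1)^nH_j}{6}\,\frac{N_n^l(y_{n+l}-y_n)}{\sum_{l'}N_n^{l'}(y_{n+l'}-y_n)^2}.
\end{equation}
We also need the matrix
\begin{equation}
\mathsf{E}_{j,j'}=\mathsf{T}_{2j,2j'}-\mathsf{T}_{2j,2j'+1}-\mathsf{T}_{2j+1,2j'}+\mathsf{T}_{2j+1,2j'+1}.
\end{equation}
Its outermost entries $E_j^\pm=\mathsf{E}_{j,\,j\pm\lceil m/2\rceil}$ are
\begin{equation}\label{E}
\begin{array}{lll}
E_j^+=-t_{2j+1}^m, & E_j^-=-t_{2j}^{-m}, & m\text{ odd},\\[3pt]
E_j^+=t_{2j}^m+t_{2j+1}^m-t_{2j+1}^{m-1},\quad & E_j^-=t_{2j}^{-m}+t_{2j+1}^{-m}-t_{2j}^{1-m},\quad & m\text{ even}.
\end{array}
\end{equation}
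On the equilateral mesh all $t_n^{\pm m}$ and $E_j^\pm$ are nonzero; for even $m$, the first two terms of $E_j^\pm$ cancel there. They remain nonzero on nearby meshes.

\begin{lemma}\label{lem_crit}
Suppose that all $t_n^{\pm m}$ and $E_j^\pm$ are nonzero, and let
\begin{equation}
\omega_j=\frac{t_{2j}^m\,t_{2j+1}^m\,E_j^-}{t_{2j}^{-m}\,t_{2j+1}^{-m}\,E_j^+},\qquad \Omega=\prod_{j=1}^P\omega_j .
\end{equation}
If $|\Omega|\ne1$, then $A$ has a doubly periodic eigenfunction whose eigenvalue has positive real part.
\end{lemma}

\begin{proof}
Consider grid functions which are multiplied by $e^{i\xi}$ under $i\mapsto i+1$, and by $\zeta$ under $j\mapsto j+P$, where $|\zeta|=1$. On them $\mathsf{T}$ is a $2P\times2P$ matrix $\mathsf{T}(\xi,\zeta)$. In each layer we use an upward triangle and its right neighbor as representatives. The cells have area $H_j/2$, the slanted edges have $|a_f|=H_j$, and the horizontal edges carry no flux. Hence
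\begin{equation}\begin{split}
(AU)_{2j}&=-2\big((\mathsf{T}U)_{2j}-e^{-i\xi}(\mathsf{T}U)_{2j+1}\big),\\
(AU)_{2j+1}&=-2\big((\mathsf{T}U)_{2j+1}-(\mathsf{T}U)_{2j}\big).
\end{split}\end{equation}
Let $\mathsf{M}(\xi)$ be block diagonal with blocks $\frac12\left(\begin{smallmatrix}1&e^{-i\xi}\\1&1\end{smallmatrix}\right)$. Substitution shows that
\begin{equation}\label{pencil}
\mathsf{T}(\xi,\zeta)U=\mu\,\mathsf{M}(\xi)U\quad\Longrightarrow\quad AU=-(1-e^{-i\xi})\mu\,U .
\end{equation}

Put $\xi=0$ and use the basis $(1,\pm1)/\sqrt2$ in each layer. The polynomial $\det(\mathsf{T}-\mu\mathsf{M})$ has leading term $(-\mu/2)^P\det\mathsf{E}(\zeta)$. Where this is nonzero, the product of its roots is $2^P\varphi(\zeta)$, with
\begin{equation}
\varphi(\zeta)=\frac{\det\mathsf{T}(0,\zeta)}{\det\mathsf{E}(\zeta)} .
\end{equation}
In the determinant of a periodic band matrix, the highest power of $\zeta$ arises only by choosing the outermost upper entry in every row. The same holds for the lowest power and the outermost lower entries. So, as $\zeta\to\infty$,
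\begin{equation}
\varphi(\zeta)\sim\pm\frac{\prod_nt_n^m}{\prod_jE_j^+}\,\zeta^{\lfloor m/2\rfloor},\qquad
\varphi(1/\zeta)\sim\pm\frac{\prod_nt_n^{-m}}{\prod_jE_j^-}\,\zeta^{\lfloor m/2\rfloor}.
\end{equation}
Since $|\Omega|\ne1$, these rational functions are different. As $\varphi$ has real coefficients, it is real at only finitely many points of the unit circle. We can therefore fix a root of unity $\zeta$ for which $\det\mathsf{E}(\zeta)\ne0$ and some root $\mu_0$ is not real.

By Hurwitz's theorem, $\det(\mathsf{T}(\xi,\zeta)-\mu\mathsf{M}(\xi))$ has a root tending to $\mu_0$ as $\xi\to0$. By \eqref{pencil}, $A$ then has an eigenvalue
\begin{equation}\label{lam}
\lambda=-i\xi\mu_0+o(\xi),\qquad \mathrm{Re}\,\lambda=\xi\,\mathrm{Im}\,\mu_0+o(\xi).
\end{equation}
It remains to take a small $\xi\in2\pi\mathbb{Q}$ with the sign of $\mathrm{Im}\,\mu_0$.
\end{proof}

\begin{theorem}[Eigenvalue instability of MUSCL]\label{thm_eig}
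Let $\cT$ be the equilateral mesh with a family of horizontal edges. Consider MUSCL with the upwind flux, $p=0$ and the stencil $S_m$, for any $m\ge1$. For every $\gamma>0$, there is a periodic triangulation in $\cM_\gamma(\cT)$ on which $A$ has a doubly periodic eigenfunction with $\mathrm{Re}\,\lambda>0$. When this mesh is scaled by $h$, the mode grows like $e^{t\,\mathrm{Re}\,\lambda/h}$.
\end{theorem}

\begin{proof}
By \eqref{t}, $\omega_j$ is a rational function of the $2m$ ratios $H_{i+1}/H_i$ with $j-m\le i<j+m$. Let $\omega(R)$ be its value when all these ratios equal $R$. The reflection $y\mapsto-y$ gives $\omega(1/R)=1/\omega(R)$. We claim that for some exponent $\nu$,
\begin{equation}\label{asym}
\omega(R)\sim cR^\nu\quad\text{as }R\to\infty,\qquad 0<|c|<1 .
\end{equation}

Take $H_j=R^j$ and consider layer $0$. The cells of the stencil that are $l\in\{m-1,m\}$ rows away, $l\ge1$, are reached by monotone paths. Counting their endpoints gives
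\begin{equation}
N_0^l=N_1^{-l}=\lceil l/2\rceil+1,\qquad N_1^l=N_0^{-l}=\lfloor l/2\rfloor+1 .
\end{equation}
Let $D_n$ be the sum in the denominator of \eqref{t}. As $R\to\infty$, it is dominated by the highest layer in the stencil, provided that this layer has positive index. For odd $m$, \eqref{E} gives $\omega=t_0^m/t_1^{-m}$.

If $m=1$, then $t_0^1=1/(2+(1+1/R)^2)$ and $t_1^{-1}=1/(2+(1+R)^2)$. So $c=1/3$.

If $m=2r+1$ with $r\ge1$, then $9D_0\sim(5r+9)R^{2r}$ and $9D_1\sim(r+1)R^{2r+2}$. Hence
\begin{equation}
t_0^m\sim\frac{r+2}{5r+9}R^{-r},\qquad t_1^{-m}\sim\frac{r+2}{r+1}R^{-2r-2},\qquad c=\frac{r+1}{5r+9}.
\end{equation}

If $m=2r$, then $t_n^m/t_n^{-m}=-R^r$, so $\omega=R^{2r}E_0^-/E_0^+$. Now $9D_0\sim(r+1)R^{2r}$ and $9D_1\sim(5r+4)R^{2r}$. Hence
\begin{equation}\begin{split}
R^rE_0^+&\to\frac12-\frac{r+1}{5r+4}+\frac{r}{2(5r+4)}=\frac{2r+1}{5r+4},\\
R^{2r}E_0^-&\to-\frac12+\frac{r+1}{5r+4}+\frac r{2(r+1)}=\frac{2r^2-r-2}{2(r+1)(5r+4)} .
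\end{split}\end{equation}
So $c=(2r^2-r-2)/(2(r+1)(2r+1))$, and the numerator has no integer zero. This proves \eqref{asym}.

Now let the ratios $H_{j+1}/H_j$ equal $R^2$ for $n$ consecutive indices and $1/R$ for the next $2n$, repeated periodically. The heights then have period $3n$. Call the resulting product $\Omega_n$. Passing from $n=2m$ to $n=2m+1$ does not change the factors $\omega_j$ that involve both ratios. For $R$ near $1$, therefore,
\begin{equation}
\frac{\Omega_{2m+1}}{\Omega_{2m}}=\omega(R^2)\,\omega(1/R)^2=\frac{\omega(R^2)}{\omega(R)^2}.
\end{equation}
By \eqref{asym}, the rational function on the right tends to $1/c\neq\pm1$ at infinity. It thus equals $\pm1$ for only finitely many $R$. For every $R\ne1$ close enough to $1$, Lemma~\ref{lem_crit} applies to at least one of the two meshes. With $H_0=\sqrt3/2$, both lie in $\cM_\gamma(\cT)$.
\end{proof}

\begin{remark}
A small example is $m=1$ with three layers of heights $1:2:3$. Here $\omega_j=(2+(1+H_{j+1}/H_j)^2)/(2+(1+H_{j-1}/H_j)^2)$, and $\Omega=(11\cdot33\cdot34)/(18\cdot17\cdot43)\ne1$.
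\end{remark}

\begin{remark}
The unstable eigenvalue belongs to a finite matrix. It therefore survives small changes of $a$ and small periodic changes of the vertices, so exact alignment with the flow is not needed. It also survives time discretization. For a consistent Runge--Kutta method with $\Delta t/h$ fixed, \eqref{lam} gives an amplification factor of modulus $1+(\Delta t/h)\,\xi\,\mathrm{Im}\,\mu_0+o(\xi)$, which exceeds $1$ for small $\xi$ of the right sign.
\end{remark}

\section{Conclusion}
\label{sec:con}

We have shown that neither the quality of the cells nor the width of the stencil guarantees the linear stability of the cell-centered MUSCL scheme in the plane. The $L^2$ bound, convergence for smooth data and eigenvalue stability can all fail arbitrarily close to a regular mesh. The first two failures are instances of a general obstruction for $k$-exact schemes of odd degree.

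The growth rates on our meshes are small compared with $1/h$, which is consistent with the stable spectra reported in computations. Our results concern linear schemes and say nothing about limiters. Theorem~\ref{thm_main} also does not cover even degrees, or schemes with $b\equiv0$. By \eqref{btri}, the latter include MUSCL on lattice triangulations with a gradient that is exact for quadratics. We do not know whether such a gradient, combined with the Lax--Friedrichs flux, is stable on all nearly equilateral meshes.

\appendix

\section{The constant $\kappa$ for the standard stencils}
\label{app}

Let $\varpi=e^{2\pi i/3}$. The cells of the equilateral mesh correspond to integer triples $(n_1,n_2,n_3)$ with sum $0$ or $1$. The offset of such a cell is $\zeta=n_1+n_2\varpi+n_3\varpi^2$, and it is reached from $K$ by crossing $|n_1|+|n_2|+|n_3|$ edges and no fewer.

The cells at a given even distance form a set invariant under $\zeta\mapsto-\zeta$. They contribute nothing to the numerator of \eqref{kappa}. Up to cyclic permutations, which do not change $\zeta^3$, the cells at distance $2n+1$ are
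\begin{equation}\begin{array}{lll}
(n+1,-j,j-n), & \zeta=\frac{3n+2}2+\frac{i\sqrt3}2(n-2j), & 0\le j\le n,\\[3pt]
(-n,j,n+1-j),\quad & \zeta=-\frac{3n+1}2+\frac{i\sqrt3}2(2j-n-1),\quad & 1\le j\le n .
\end{array}\end{equation}
Using $\sum_{j=0}^n(n-2j)^2=n(n+1)(n+2)/3$, the sums of $\zeta^3$ over these two lists are
\begin{equation}
\tfrac14(n+1)(3n+2)(3n^2+3n+2)\qquad\text{and}\qquad-\tfrac14n(3n+1)(3n^2+3n+2).
\end{equation}
So the sum over all cells at distance $2n+1$ is $\frac32(2n+1)(3n^2+3n+2)>0$. Hence $\kappa>0$ for every $S_m$ when $p=0$.

For general $p$, the numerator of \eqref{kappa} is a positive multiple of $\sum_L|\zeta_L|^{-p}\zeta_L^3$. For $S_m$ this is a real exponential sum in $p$ which is nonzero at $p=0$, so it has finitely many real zeros. For $S_1$ and $S_2$ it equals $3$. The stencil $S_v$ consists of $S_2$ and the offsets $-2,-2\varpi,-2\varpi^2$, so its sum is $3-24\cdot2^{-p}$, which vanishes only for $p=3$.

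\end{document}
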